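\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\bR{\mathbb{R}}
\newcommand\bC{\mathbb{C}}
\newcommand\bD{\mathbb{D}}
\newcommand\cD{\mathcal{D}}
\newcommand\cH{\mathcal{H}}
\newcommand\db{\bar\partial}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Arg}{Arg}
\numberwithin{equation}{section}

\begin{document}

\title[The P\'olya--Szeg\H{o} inequality for Dirac triangles]
{The P\'olya--Szeg\H{o} inequality for the Dirac operator on triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the triangles which, for a given area or a given perimeter,
minimize the first positive eigenvalue $\lambda$ of the massless Dirac
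operator with infinite mass boundary conditions. Namely, we prove that every
triangle $T$ satisfies
\[
\lambda(T)^2\,|T|\geq \frac{4\pi^2}{3\sqrt3},
\]
with equality if and only if $T$ is equilateral. This settles, for triangles
and zero mass, the conjecture that regular polygons are optimal.

We also obtain an explicit improvement in terms of the isoperimetric ratio of
$T$, and we show that $\lambda(T)^2|T|$ decreases when the same length is added
to the three sides. The proof rests on an exact flux identity for the phases of
three scalar functions attached to the ground state, which yields a linear
differential inequality in the space of triangles. It also gives a sharp upper
bound for $\lambda(T)$ and the optimality of the equilateral triangle for small
positive masses.
\end{abstract}
\maketitle

\section{Introduction}

A massless relativistic particle of spin $1/2$, confined to a bounded domain
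$\Omega\subset\bR^2\simeq\bC$, is described by the Dirac operator
\[
\cD\psi=(-2i\,\partial v,\,-2i\,\db u),\qquad \psi=(u,v):\Omega\to\bC^2,
\]
where $\partial=\frac12(\partial_x-i\partial_y)$ and
$\db=\frac12(\partial_x+i\partial_y)$, acting on the space
\[
\cH(\Omega):=\{(u,v)\in H^1(\Omega;\bC^2):\ v=\tau u\ \text{ on }\partial\Omega\}.
\]
Here $\tau\in\bC$ is the positively oriented unit tangent. This \emph{infinite
mass} boundary condition was introduced in the plane by Berry and Mondragon
\cite{BM}, and it is a standard model for graphene quantum dots (see
\cite{AB,BFSV2}). If $\Omega$ is smooth and simply connected
\cite{BFSV1,BFSV2}, or a convex polygon \cite{LO}, then $\cD$ is self-adjoint
on $\cH(\Omega)$, and its spectrum is discrete, symmetric about $0$, and does
not contain $0$. Its first positive eigenvalue $\lambda(\Omega)$, which is half
the energy gap of the dot, is therefore given by
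\begin{equation}\label{ray}
\lambda(\Omega)^2=\min_{\psi\in\cH(\Omega)\setminus\{0\}}
\frac{\|\cD\psi\|_{L^2}^2}{\|\psi\|_{L^2}^2}.
\end{equation}
An eigenfunction of $\cD$ with eigenvalue $\lambda(\Omega)$ and unit $L^2$ norm
will be called a \emph{ground state}.

The dependence of $\lambda(\Omega)$ on the shape of $\Omega$ has been much
studied. Benguria, Fournais, Stockmeyer and Van Den Bosch \cite{BFSV2} proved
that $\lambda(\Omega)^2|\Omega|\geq 2\pi$ for smooth simply connected domains,
and the optimality of the disc was conjectured in \cite{ABLO}; see \cite{AQ}
for recent work on this Faber--Krahn problem.

For polygons, the model result is the theorem of P\'olya and Szeg\H{o}
\cite{PS} that the equilateral triangle minimizes the first Dirichlet
eigenvalue of the Laplacian among triangles of given area (see \cite{Li,Wang}
for its recent extension to any number of sides). The corresponding questions
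for the Dirac operator, with or without a mass term, were raised by Briet and
Krej\v{c}i\v{r}\'{\i}k \cite{BK} for rectangles and by Vu \cite{Vu} for right
triangles. The optimality of the regular polygon among all polygons with the
same number of sides, under an area or a perimeter constraint, is conjectured
and supported numerically by Antunes, Bento and Krej\v{c}i\v{r}\'{\i}k
\cite{ABK}. Very recently the square was shown to be optimal among rectangles
\cite{rect}. To our knowledge, the conjecture on regular polygons has remained
open for every number of sides and every mass. The classical proof by Steiner
symmetrization does not apply, since the eigenfunctions are vector valued and
the boundary condition changes with the angles.

Here we prove the conjecture for triangles, in the massless case.

\begin{theorem}[P\'olya--Szeg\H{o} inequality for the Dirac operator]\label{thm1}
Every triangle $T$, of area $A$ and perimeter $L$, satisfies
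\begin{equation}\label{main}
\lambda(T)^2A\geq\frac{4\pi^2}{3\sqrt3}
\qquad\text{and}\qquad
\lambda(T)\,L\geq4\pi .
\end{equation}
In each inequality, equality holds if and only if $T$ is equilateral.
\end{theorem}

The first constant is $7.59\ldots$, to be compared with $2\pi=6.28\ldots$ and
with the value $6.46\ldots$ of $\lambda^2|\Omega|$ for a disc. Recall the
isoperimetric inequality for triangles: $L^2\geq12\sqrt3\,A$, with equality
only in the equilateral case. We obtain Theorem \ref{thm1} from the following
more precise statement.

\begin{theorem}[Stability and monotonicity]\label{thm2}
Every triangle $T$ satisfies
\begin{equation}\label{stab}
\lambda(T)^2A\geq\frac{4\pi^2}{3\sqrt3}
\left(\frac{L^2}{12\sqrt3\,A}\right)^{1/7}.
\end{equation}
Moreover, let $a_1,a_2,a_3$ be the side lengths of $T$, and let $T_s$ be the
triangle with sides $a_1+s$, $a_2+s$, $a_3+s$. Unless $T$ is equilateral,
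$\lambda(T_s)^2|T_s|$ is a strictly decreasing function of $s\in[0,\infty)$.
\end{theorem}

No rearrangement of functions is involved in the proof. In Section
\ref{sec2} we replace the spinor $\psi$ by three scalar functions, one for each
side. In Section \ref{sec3} we show that a weighted Dirichlet energy of their
phases equals $\pi\lambda(T)$, whatever the shape of $T$, and we deduce the two
theorems. This requires a positivity property of the ground state, which is
proved in Section \ref{sec4}. The device of combining an exactly computable
flux with the Cauchy--Schwarz and isoperimetric inequalities, so as to obtain a
differential inequality, is that of the level set arguments of Talenti
\cite{Ta} and of Nicola and Tilli \cite{NT}; here the independent variable is a
shape parameter.

Section \ref{sec5} contains a sharp upper bound (Proposition \ref{upper}) and
the extension of Theorem \ref{thm1} to small positive masses (Theorem
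\ref{mass}).

\begin{remark}
The conjecture remains open for triangles with an arbitrary mass, and for
polygons with four or more sides. Our basic estimate \eqref{key} is sharp
because, on the equilateral triangle and for zero mass, the three phases are
affine functions. We know of no substitute for this fact in the other cases.
\end{remark}

\section{Rephrasing the problem in terms of scalar functions}\label{sec2}

We identify vectors with complex numbers, and write $e\cdot e'=\re(\bar ee')$,
$e_1=1$, $e_2=i$. The outer unit normal is $\nu=-i\tau$. Spinors are regarded
as columns, and $\psi^*$ is the conjugate transpose. Setting
\[
\sigma_e:=\begin{pmatrix}0&\bar e\\ e&0\end{pmatrix},
\]
we have $\cD=-i\sum_b\sigma_{e_b}\partial_{e_b}$, and the boundary condition
reads $\sigma_\tau\psi=\psi$. The equation $\cD\psi=\lambda\psi$ means that
\begin{equation}\label{dirac}
\db u=\frac{i\lambda}2\,v,\qquad \partial v=\frac{i\lambda}2\,u,
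\end{equation}
and it implies $\Delta\psi=-\lambda^2\psi$. If $\Omega$ is smooth and simply
connected, and $K$ is the curvature of its boundary, then (see
\cite{BFSV1,BFSV2})
\begin{equation}\label{square}
\|\cD\psi\|_{L^2}^2=\|\nabla\psi\|_{L^2}^2+\frac12\int_{\partial\Omega}K|\psi|^2
\qquad\forall\psi\in\cH(\Omega).
\end{equation}

Let now $T$ be an open triangle with vertices $z_1,z_2,z_3$, in
counterclockwise order, and angles $\alpha_1,\alpha_2,\alpha_3$. Indices are
taken modulo $3$. The open side $\Gamma_j$ runs from $z_{j+1}$ to $z_{j+2}$; it
has length $a_j$, tangent $\tau_j$ and normal $\nu_j$, and $H_j=2A/a_j$ is the
corresponding altitude. We denote by $r$ and $R$ the inradius and the
circumradius, so that $2A=rL$ and $a_1a_2a_3=4RA$, and we put
$T':=\overline T\setminus\{z_1,z_2,z_3\}$.

With $\psi=(u,v)\in\cH(T)$ we associate the functions
\[
q_j:=v-\tau_ju,\qquad j=1,2,3.
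\]
The boundary condition says that $q_j=0$ on $\Gamma_j$. Moreover
\begin{equation}\label{qq}
|q_j|^2=\psi^*(I-\sigma_{\tau_j})\psi,\qquad
\bar q_j\,\partial_eq_j=\psi^*(I-\sigma_{\tau_j})\,\partial_e\psi ,
\end{equation}
and since $\sum_ja_j\tau_j=0$ we have
\begin{equation}\label{frame}
\sum_ja_j|q_j|^2=L|\psi|^2,\qquad \sum_ja_j|\nabla q_j|^2=L|\nabla\psi|^2 .
\end{equation}
We need some standard facts on the behaviour at the boundary (cf.\
\cite{BK,LO,Vu}), for which we give a short proof.

\begin{lemma}\label{reg}
{\rm(i)} The spinors that vanish near the vertices are dense in $\cH(T)$, and
$\|\cD\psi\|_{L^2}=\|\nabla\psi\|_{L^2}$ for every $\psi\in\cH(T)$.

{\rm(ii)} An eigenfunction $\psi$ is smooth on $T'$ and tends to $0$ at the
vertices. The function $|\psi||\nabla\psi|$ is integrable on $\partial T$, and
its integral over the arc $T\cap\{|z-z_k|=\varrho\}$ tends to $0$ with
$\varrho$.

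{\rm(iii)} On the open sides, an eigenfunction satisfies, for every vector $e$,
\begin{equation}\label{bdry}
\psi^*\partial_\nu\psi=0,\qquad
\im(\psi^*\sigma_e\partial_\nu\psi)=(e\cdot\nu)P,
\quad\text{where } P:=\im(\psi^*\sigma_\nu\partial_\nu\psi).
\end{equation}
\end{lemma}

\begin{proof}
Both $u$ and $v$ are linear combinations of $q_{k+1}$ and $q_{k+2}$, and each
of the latter vanishes at one end of every small arc centered at $z_k$. The
Poincar\'e inequality on these arcs gives
\begin{equation}\label{hardy}
|z-z_k|^{-1}\psi\in L^2(T)\qquad\forall\psi\in\cH(T).
\end{equation}
Hence cutting $\psi$ off at distance $\varrho$ from the vertices produces
spinors that converge to $\psi$ in $H^1$ as $\varrho\to0$. To these we can
apply \eqref{square}, after rounding the corners of $T$ away from their
support. This proves (i).

If $z\mapsto z'$ is the reflection in the line of $\Gamma_j$, the formula
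$\psi(z'):=\sigma_{\tau_j}\psi(z)$ extends an eigenfunction across $\Gamma_j$
as an $H^1$ solution of \eqref{dirac}, because $\sigma_{\tau_j}$ anticommutes
with $\sigma_{\nu_j}$. Thus $\psi$ is smooth on $T'$, and
$\sigma_\tau\partial_\nu\psi=-\partial_\nu\psi$ on the sides. As
$\sigma_\tau\psi=\psi$, we get
$\psi^*\partial_\nu\psi=\psi^*\sigma_\tau\partial_\nu\psi=0$, which gives
(iii). Finally, interior estimates for $\Delta\psi=-\lambda^2\psi$, applied to
the extension on discs of radius comparable to $\varrho$, show that for small
$\varrho$
\[
\sup_{T\cap\{|z-z_k|=\varrho\}}\big(|\psi|+\varrho|\nabla\psi|\big)^2
\leq C\int_{T\cap\{\varrho/2<|z-z_k|<2\varrho\}}\frac{|\psi|^2}{|z-z_k|^2}.
\]
By \eqref{hardy} the right-hand side tends to $0$ and is integrable with
respect to $d\varrho/\varrho$. This completes the proof of (ii).
\end{proof}

The spectrum of the equilateral triangle is explicitly known \cite{Ga}. The
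part of this information that we use follows quickly by unfolding.

\begin{proposition}\label{equi}
If $T$ is equilateral with side $a$, then
$\|\nabla\psi\|_{L^2}\geq\frac{4\pi}{3a}\|\psi\|_{L^2}$ on $\cH(T)$, and
equality holds on a subspace of dimension at most two.
\end{proposition}

\begin{proof}
On $\Gamma_k$ we have $q_j=(\tau_k-\tau_j)u$, hence
$q_{k+2}=e^{i\pi/3}q_{k+1}$. Reflect $T$ successively in (the images of)
$\Gamma_3,\Gamma_1,\Gamma_2,\Gamma_3,\dots$, and continue the same pattern
backwards. The copies fill a strip $\bR\times(0,H)$, with $H=\sqrt3a/2$. Place
the function $e^{-in\pi/3}q_{n+1}$ on the $n$-th copy. The result is a function
$Q$, of class $H^1$ on bounded parts of the strip, which vanishes on the two
boundary lines and satisfies $Q(x+3a/2,H-y)=-Q(x,y)$. Therefore its expansion
in the functions
\[
\sin(n\pi y/H)\,e^{2\pi ikx/(3a)},\qquad n\geq1,\ k\in\mathbb Z,
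\]
only contains terms with $n+k$ even. Their Laplace eigenvalues are
$\frac{4\pi^2}{9a^2}(3n^2+k^2)\geq\frac{16\pi^2}{9a^2}$, with equality only for
$n=1$, $k=\pm1$. By \eqref{frame}, the Rayleigh quotient of $Q$ over a period
equals that of $\psi$.
\end{proof}

\section{Proof of the main results}\label{sec3}

Set $\Lambda(T):=\lambda(T)\sqrt A$, a quantity which is invariant under
similarities. Theorems \ref{thm1} and \ref{thm2} will be obtained, at the end
of this section, by integrating the following inequality.

\begin{theorem}\label{thmode}
$\Lambda$ is a locally Lipschitz function of $(a_1,a_2,a_3)$, and
\begin{equation}\label{ode}
\frac{d}{ds}\Lambda(T_s)\leq
\frac{R}{4A}\left(\frac{4\pi\sqrt A}{L}-\Lambda(T_s)\right)
\qquad\text{for a.e. }s>0,
\end{equation}
where $A$, $L$ and $R$ refer to the triangle $T_s$.
\end{theorem}

The next lemma guarantees that the functions $q_j$ have well defined phases.
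Its proof is independent of this section and is given in Section \ref{sec4}.

\begin{lemma}\label{pos}
Every triangle has a ground state $\psi=(u,v)$ such that $|v|<|u|$ in $T$,
while $u\neq0$ and $\partial_\nu(|u|^2-|v|^2)<0$ on the open sides.
\end{lemma}

We fix such a ground state and write $\lambda=\lambda(T)$. The quotient
$W:=v/u$ is smooth on $T'$, with $|W|<1$ in $T$ and $W=\tau_k$ on $\Gamma_k$,
and
\[
q_j=-\tau_j\,u\,(1-\bar\tau_jW).
\]
Let $\delta_j$ be the distance from the line of $\Gamma_j$. The function
$(1-\bar\tau_jW)/\delta_j$ is smooth on $T'$ and has positive real part there.
On $\Gamma_j$, this follows from $\re(1-\bar\tau_jW)\geq1-|W|$ and
$\partial_\nu(1-|W|^2)<0$. Hence, choosing a continuous branch of $\arg u$ on
the convex set $T'$ and denoting by $\Arg$ the principal argument, we obtain
smooth functions
\[
\theta_j:=\arg u+\Arg\frac{1-\bar\tau_jW}{\delta_j}\qquad\text{on }T'.
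\]
Up to an additive constant, $\theta_j$ is the phase of $q_j$. Thus the
associated current is
\begin{equation}\label{current}
X_j:=\im(\bar q_j\nabla q_j)=|q_j|^2\nabla\theta_j ,
\end{equation}
and $\operatorname{div}X_j=0$ because $\Delta q_j=-\lambda^2q_j$.

We also introduce, for a real $2\times2$ matrix $B$, the averaged stress
\[
\Theta(B):=\sum_{b=1}^2\int_T\im\big(\psi^*\sigma_{e_b}\partial_{Be_b}\psi\big).
\]
It is linear in $B$, and $\Theta(I)=\lambda$. Finally, we define the symmetric
matrix
\[
N:=\frac1L\sum_ja_j\,\tau_j\otimes\tau_j,\qquad \tr N=1 .
\]

\begin{proposition}\label{flux}
We have
\begin{equation}\label{identity}
\sum_ja_j\int_T|q_j|^2|\nabla\theta_j|^2=\pi\lambda ,
\end{equation}
and consequently
\begin{equation}\label{key}
\Theta(N)\leq\frac\pi L+\frac\lambda4 .
\end{equation}
\end{proposition}

\begin{proof}
We shall apply the divergence theorem to fields that are smooth on $T'$ and
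bounded by a multiple of $|\psi||\nabla\psi|$. By Lemma \ref{reg}(ii), the
vertices give no contribution.

We begin with a Rellich identity. For a constant vector $e$, the field
$\im(\psi^*\sigma_e\nabla\psi)$ is divergence free, since $\sigma_e$ is
Hermitian and $\Delta\psi=-\lambda^2\psi$. Hence the field
$\im(\psi^*\sigma_{z-z_k}\nabla\psi)$ has divergence
$\sum_b\im(\psi^*\sigma_{e_b}\partial_{e_b}\psi)=\lambda|\psi|^2$. By
\eqref{bdry}, its normal component is $H_kP$ on $\Gamma_k$ and $0$ on the other
two sides. Therefore
\begin{equation}\label{rellich}
H_k\int_{\Gamma_k}P=\lambda,\qquad k=1,2,3 .
\end{equation}

Next, \eqref{qq} and \eqref{bdry} give $X_j\cdot\nu_k=-(\tau_j\cdot\nu_k)P$ on
$\Gamma_k$. Since $a_{k+1}\tau_{k+1}=z_k-z_{k+2}$ and
$a_{k+2}\tau_{k+2}=z_{k+1}-z_k$, this means that on $\Gamma_k$
\begin{equation}\label{normal}
X_k\cdot\nu_k=0,\qquad
a_{k+1}X_{k+1}\cdot\nu_k=H_kP,\qquad
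a_{k+2}X_{k+2}\cdot\nu_k=-H_kP .
\end{equation}
On the same side $W=\tau_k$, so that
\[
1-\bar\tau_{k+1}W=1+e^{i\alpha_{k+2}},\qquad
1-\bar\tau_{k+2}W=1+e^{-i\alpha_{k+1}},
\]
and therefore
\begin{equation}\label{jump}
\theta_{k+1}-\theta_{k+2}=\frac{\alpha_{k+1}+\alpha_{k+2}}2
\qquad\text{on }\Gamma_k .
\end{equation}

As we have not shown that the phases are bounded, we truncate them by means of
$G_n(t):=n\tanh(t/n)$. The divergence theorem for $G_n(\theta_j)X_j$, together
with \eqref{current} and \eqref{normal}, gives
\[
\sum_ja_j\int_TG_n'(\theta_j)\,|q_j|^2|\nabla\theta_j|^2
=\sum_kH_k\int_{\Gamma_k}\big(G_n(\theta_{k+1})-G_n(\theta_{k+2})\big)P .
\]
We let $n\to\infty$. Since $0<G_n'\uparrow1$ and $P\in L^1(\partial T)$, we can
use monotone convergence on the left and dominated convergence on the right. By
\eqref{rellich} and \eqref{jump}, the right-hand side tends to
$\lambda(\alpha_1+\alpha_2+\alpha_3)=\pi\lambda$. This proves \eqref{identity}.

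By \eqref{qq} and $\sum_ja_j\tau_j=0$, for every real matrix $B$ we have
\begin{equation}\label{momentum}
\sum_ja_j\int_TX_j\cdot B\tau_j
=-\sum_ja_j\int_T\im\big(\psi^*\sigma_{\tau_j}\partial_{B\tau_j}\psi\big)
=-L\,\Theta(BN).
\end{equation}
Using \eqref{identity}, \eqref{momentum} with $B=I$, and \eqref{frame}, we
conclude that
\[
0\leq\sum_ja_j\int_T|q_j|^2\Big|\nabla\theta_j+\frac\lambda2\tau_j\Big|^2
=\pi\lambda-\lambda L\,\Theta(N)+\frac{\lambda^2L}4 ,
\]
which is \eqref{key}.
\end{proof}

If $T$ is equilateral then $N=I/2$, and \eqref{key} reads
$\lambda L\leq4\pi$. Proposition \ref{equi} gives the reverse inequality. So we
recover the known value
\begin{equation}\label{value}
\lambda=\frac{4\pi}{L},\qquad
\Lambda=\Lambda_0:=\Big(\frac{4\pi^2}{3\sqrt3}\Big)^{1/2}
\qquad\text{for equilateral triangles.}
\end{equation}

In general, $\Theta$ is the derivative of $-\lambda$ under linear deformations,
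even though these change the boundary condition.

\begin{lemma}\label{had}
$\lambda(T)$ is a locally Lipschitz function of the side lengths. Let $M_t$ be
a smooth family of real matrices with $M_0=I$ and $\dot M_0=B$. If
$t\mapsto\lambda(M_tT)$ is differentiable at $t=0$, its derivative there is
$-\Theta(B)$.
\end{lemma}

\begin{proof}
For $M$ close to $I$, let $\tau_j(M)=M\tau_j/|M\tau_j|$ be the tangents of
$MT$. Three distinct points of the complex projective line can be sent to any
three distinct points by a unique projective map. Hence there is a matrix
$C(M)\in SL(2,\bC)$, real analytic in $M$ and in the $\tau_j$, with $C(I)=I$,
which sends the line $\bC(1,\tau_j)$ to $\bC(1,\tau_j(M))$ for $j=1,2,3$. The
map
\begin{equation}\label{transplant}
\varphi\mapsto C(M)\,\varphi\circ M^{-1}
\end{equation}
is an isomorphism of $\cH(T)$ onto $\cH(MT)$. It changes
$\|\nabla\varphi\|_{L^2}/\|\varphi\|_{L^2}$ by a factor $1+O(|M-I|)$, locally
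uniformly in $T$. The first claim follows from \eqref{ray} and Lemma
\ref{reg}(i).

Now let $C_t=C(M_t)$ and $\psi_t=C_t\psi\circ M_t^{-1}$, and regard $\cD$ as a
differential expression. In $L^2(T)$ we have
\[
\big((\cD-\lambda)\psi_t\big)\circ M_t=t\,\xi+O(t^2),\qquad
\xi:=(\cD-\lambda)\varphi+i\sum_b\sigma_{e_b}\partial_{Be_b}\psi ,
\]
where $\varphi=(\varphi_1,\varphi_2):=\dot C_0\psi$. Using $\psi_t$ in
\eqref{ray}, we find for $t$ of either sign
\[
\lambda(M_tT)\leq\lambda+t\,\re\int_T\psi^*\xi+O(t^2).
\]
The derivative, if it exists, is therefore $\re\int_T\psi^*\xi$. The second
term of $\xi$ contributes $-\Theta(B)$. For the first one, differentiating the
boundary condition of $\psi_t$ gives $\varphi_2-\tau\varphi_1=\dot\tau u$ on
each side, where $\dot\tau$ is the derivative of $\tau_j(M_t)$ at $t=0$. By
Green's formula,
\[
\int_T\psi^*(\cD-\lambda)\varphi=-i\int_{\partial T}\psi^*\sigma_\nu\varphi
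=\int_{\partial T}\bar\tau\bar u\,(\varphi_2-\tau\varphi_1)
=\int_{\partial T}\bar\tau\dot\tau\,|u|^2 .
\]
This number is purely imaginary, because the tangents have modulus one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmode}]
The Lipschitz property is contained in Lemma \ref{had}. Fix a point $s$ of
differentiability and rename $T_s$ as $T$. By the polar decomposition, for
small $t$ the triangle with sides $a_j+t$ is congruent to $M_tT$, where $M_t$
is symmetric, positive and smooth in $t$. Then $B:=\dot M_0$ is symmetric, and
\[
\tau_j\cdot B\tau_j=\frac1{a_j},\qquad \frac{A'}{A}=\tr B .
\]
On the other hand, if $\{i,j,k\}=\{1,2,3\}$, the law of sines gives
\[
1-\tau_j\cdot N\tau_j=\frac{a_k\sin^2\alpha_i+a_i\sin^2\alpha_k}{L}
=\frac{a_ia_k(L-a_j)}{4R^2L}=\frac{A}{Ra_j}-\frac r{2R}.
\]
A quadratic form on $\bR^2$ is determined by its values in three distinct
directions, so $N=(1+\frac r{2R})I-\frac ARB$. Taking the trace and the
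trace-free part, we obtain
\begin{equation}\label{NB}
\frac{A'}A=\frac{R+r}{A},\qquad
N-\frac12I=-\frac AR\Big(B-\frac{\tr B}2\,I\Big).
\end{equation}
By Lemma \ref{had}, \eqref{NB} and \eqref{key},
\[
\frac{\Lambda'}{\sqrt A}=-\Theta\Big(B-\frac{\tr B}2\,I\Big)
=\frac RA\Big(\Theta(N)-\frac\lambda2\Big)
\leq\frac RA\Big(\frac\pi L-\frac\lambda4\Big),
\]
and this is \eqref{ode}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
Along the family $T_s$ we set
\[
Y:=\frac{\Lambda}{\Lambda_0},\qquad
y:=\frac{(12\sqrt3\,A)^{1/2}}{L}\leq1,\qquad
Z:=y^{-1/7},\qquad \kappa:=\frac R{4A}.
\]
Then \eqref{ode} reads $Y'\leq\kappa(y-Y)$, and \eqref{stab} reads
$Y(0)\geq Z(0)$.

We claim that $Z$ satisfies the opposite differential inequality. The
arithmetic--geometric mean inequality gives $L^3\geq27a_1a_2a_3=54RrL$, whence
$y^4=108r^2/L^2\leq2r/R$. Using \eqref{NB} and $L'=3$, we get
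\[
\frac{y'}y=\frac{R+r}{2A}-\frac3L=2\kappa\Big(1-\frac{2r}R\Big)
\leq2\kappa(1-y^4)\leq7\kappa\,(1-y^{8/7}),
\]
where the last step is $1-x^{7/2}\leq\frac72(1-x)$ with $x=y^{8/7}$. Hence
$Z'\geq\kappa(y-Z)$, as claimed.

It follows that the locally Lipschitz function
\[
F(s):=\big(Y(s)-Z(s)\big)\exp\int_0^s\kappa
\]
is nonincreasing. As $s\to\infty$, the sides of $s^{-1}T_s$ are $1+O(1/s)$.
Thus $\kappa=\frac1{3s}+O(s^{-2})$, and the exponential factor is
$O(s^{1/3})$. Moreover $Z=1+O(1/s)$ and, by \eqref{value} and the Lipschitz
continuity of $\Lambda$, also $Y=1+O(1/s)$. Therefore $F(s)\to0$, so that
$F\geq0$ on $[0,\infty)$. This proves \eqref{stab}.

If $T$ is not equilateral, neither is $T_s$, and $y<1<Z\leq Y$ for all $s$.
Then $Y'\leq\kappa(y-Y)<0$ a.e., which completes the proof of Theorem
\ref{thm2}. In the same case $Y>1$ and $\lambda L=4\pi Y/y>4\pi$, so both
inequalities in \eqref{main} are strict. For equilateral triangles they are
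equalities, by \eqref{value}.
\end{proof}

\section{Positivity of the ground state}\label{sec4}

We now prove Lemma \ref{pos}. We first treat smooth domains, by deforming them
into a disc, and then pass to the limit.

Let $\Omega$ be bounded, simply connected and of class $C^\infty$. The boundary
condition is elliptic, so that (see e.g.\ \cite{BB})
\begin{equation}\label{ell}
\|\psi\|_{H^{k+1}}\leq C_k\big(\|\cD\psi\|_{H^k}+\|\psi\|_{L^2}\big),
\qquad\psi\in\cH(\Omega),\ k\geq0 .
\end{equation}
In particular, eigenfunctions are smooth on $\overline\Omega$. Let
$\psi=(u,v)$ be an eigenfunction with eigenvalue $\lambda>0$, and set
\[
S:=|u|^2-|v|^2 ,
\]
which vanishes on $\partial\Omega$. By \eqref{dirac},
$2\partial(i\lambda\bar uv)=-\lambda^2S$. This says that the vector field
$i\lambda\bar uv$ has zero curl and divergence $-\lambda^2S$. On
$\partial\Omega$ it equals $-\lambda|u|^2\nu$, so it is normal to the boundary.
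Hence there is a real function $h$ such that
\begin{equation}\label{defh}
2\db h=i\lambda\bar uv,\quad -\Delta h=\lambda^2S\quad\text{in }\Omega;\qquad
h=0,\quad \partial_\nu h=-\lambda|u|^2\quad\text{on }\partial\Omega .
\end{equation}

\begin{lemma}\label{clopen}
The following conditions are equivalent:
\begin{itemize}
\item[(a)] $S>0$ in $\Omega$;
\item[(b)] $S\geq2h\geq0$ in $\Omega$;
\item[(c)] $S>0$ in $\Omega$, while $u\neq0$ and $\partial_\nu S<0$ on
$\partial\Omega$.
\end{itemize}
\end{lemma}

\begin{proof}
Assume (a). Then $h\geq0$ by the maximum principle. For $g:=S-2h$, a direct
computation from \eqref{dirac} and \eqref{defh} gives
\[
\db g=u\,\overline{\partial u}-\bar v\,\db v,\qquad
\Delta g=4|\partial u|^2-4|\db v|^2-\lambda^2S .
\]
At an interior critical point of $g$ we have $|u||\partial u|=|v||\db v|$.
Since $|u|>|v|$, this forces $|\partial u|\leq|\db v|$, hence $\Delta g<0$. So
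$g$ has no interior local minimum. As $g=0$ on $\partial\Omega$, (b) follows.

Assume (b). Then $h$ is nonnegative and superharmonic. It is not identically
zero, for otherwise $\bar uv=0$ and $S=0$, that is, $\psi=0$. The strong
maximum principle and Hopf's lemma give $h>0$ in $\Omega$ and
$\partial_\nu h<0$ on $\partial\Omega$. Now (c) follows from $S\geq2h$ and
\eqref{defh}. Clearly (c) implies (a).
\end{proof}

\begin{proposition}\label{smooth}
Every ground state of $\Omega$ satisfies these conditions.
\end{proposition}

\begin{proof}
For the unit disc $\bD$, the ground states are the normalized multiples of
\[
\big(J_0(\lambda\varrho),\ ie^{i\vartheta}J_1(\lambda\varrho)\big),
\qquad z=\varrho e^{i\vartheta},
\]
where $\lambda$ is the first positive root of $J_0=J_1$ (see \cite{ABLO,BM}).
They satisfy (a).

Let $\Phi:\bD\to\Omega$ be a conformal map. It extends to a diffeomorphism of
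the closures. For $t\in[0,1]$ put $\Phi_t(z)=\int_0^z\Phi'(t\zeta)\,d\zeta$ and
$\Omega_t=\Phi_t(\bD)$. Each $\Phi_t$ is injective on $\overline\bD$,
$\Omega_0$ is a disc, and $\Omega_1$ is a translate of $\Omega$. The
substitution
\[
\tilde\psi=\Big((\Phi_t')^{1/2}\,u\circ\Phi_t,\ \
\overline{(\Phi_t')^{1/2}}\,v\circ\Phi_t\Big)
\]
turns the eigenvalue problem on $\Omega_t$ into
$\cD\tilde\psi=\lambda w_t\tilde\psi$ with $\tilde\psi\in\cH(\bD)$, where
$w_t=|\Phi_t'|$. The quotient in \eqref{ray} becomes
$\int w_t^{-1}|\cD\tilde\psi|^2\big/\int w_t|\tilde\psi|^2$, so
$\lambda(\Omega_t)$ is continuous in $t$. By \eqref{ell} on $\bD$, the set
\[
E:=\{(t,\tilde\psi):\ t\in[0,1],\ \psi\text{ is a ground state of }\Omega_t\}
\]
is then compact in $[0,1]\times C^1(\overline\bD;\bC^2)$.

Let $E_+\subset E$ be the subset where the conditions of Lemma \ref{clopen}
hold. It is closed by (b), and relatively open by (c). The fibre of $E$ over
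$t$ is the unit sphere of a complex vector space, so it is connected, and it
lies either in $E_+$ or in $E\setminus E_+$. The projections of these two
compact sets are therefore disjoint closed sets covering $[0,1]$. The first one
contains $0$, hence $E_+=E$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{pos}]
Let $\Omega_n\subset T$ be smooth convex domains which coincide with $T$ at
distance greater than $1/n$ from the vertices, and let $\psi_n$ be ground
states of $\Omega_n$. A spinor in $\cH(T)$ that vanishes near the vertices
belongs to $\cH(\Omega_n)$ for large $n$. Hence, by Lemma \ref{reg}(i) and
\eqref{ray}, $\limsup_n\lambda(\Omega_n)\leq\lambda(T)$.

By \eqref{square} and convexity,
$\|\nabla\psi_n\|_{L^2}\leq\lambda(\Omega_n)$. The domains $\Omega_n$ are
uniformly Lipschitz, so the $\psi_n$ have extensions that are bounded in
$H^1(T)$. Along a subsequence, these converge weakly in $H^1(T)$ and strongly
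in $L^2(T)$ to some $\psi=(u,v)$ of unit norm, and
$\lambda(\Omega_n)\to\lambda\in[0,\lambda(T)]$. The equation passes to the
limit, and so does the boundary condition on compact subsets of the open sides.
Thus $\psi\in\cH(T)$ and $\cD\psi=\lambda\psi$, which forces
$\lambda=\lambda(T)$.

By interior regularity the convergence is locally uniform in $T$. The functions
$h_n$ associated with $\psi_n$ satisfy (b), by Proposition \ref{smooth}, and
their gradients converge locally uniformly. So a subsequence converges to a
function $h$ with
\[
2\db h=i\lambda\bar uv,\qquad-\Delta h=\lambda^2S,\qquad S\geq2h\geq0
\qquad\text{in }T .
\]
By the first relation $h$ extends smoothly to $T'$, and by the last one it
vanishes on the open sides. The proof that (b) implies (c) now applies without
change in $T$ and at every point of the open sides.
\end{proof}

\section{Some generalizations}\label{sec5}

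\subsection{A sharp upper bound}
Comparing the phases with a different triple of affine functions bounds the
eigenvalue from the other side.

\begin{proposition}\label{upper}
Every triangle satisfies $\lambda(T)\leq\pi R/A$, and equality holds for
equilateral triangles.
\end{proposition}

\begin{proof}
The function $h$ of the previous proof vanishes on $\partial T$, so
$\int_T\bar uv=0$ and $\|q_j\|_{L^2}=1$ for each $j$. Moreover
\[
\det N=\frac1{L^2}\sum_ja_{j+1}a_{j+2}\sin^2\alpha_j
=\frac{2A}{L^2}\sum_j\sin\alpha_j=\frac A{RL},
\]
so that $\sum_ja_j|N^{-1}\tau_j|^2=L\tr N^{-1}=RL^2/A$. By \eqref{identity} and
\eqref{momentum} with $B=N^{-1}$, for every $c\in\bR$ we have
\[
0\leq\sum_ja_j\int_T|q_j|^2\,|\nabla\theta_j+cN^{-1}\tau_j|^2
=\pi\lambda-2cL\lambda+\frac{c^2RL^2}A .
\]
The choice $c=\lambda A/(RL)$ gives the inequality. The last claim follows from
\eqref{value}.
\end{proof}

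\subsection{Small positive masses}
For $m\geq0$, let $\lambda_m(T)$ be the first positive eigenvalue of
$\cD_m\psi:=\cD\psi+m(u,-v)$ on $\cH(T)$. The spectrum of $\cD_m$ is again
symmetric, because $(u,v)\mapsto(\bar v,\bar u)$ anticommutes with $\cD_m$.
Lemma \ref{reg}(i) and an integration by parts give the well known formula
\begin{equation}\label{mu}
\mu(T,m):=\lambda_m(T)^2-m^2=\min_{\psi\in\cH(T)\setminus\{0\}}
\frac{\int_T|\nabla\psi|^2+m\int_{\partial T}|\psi|^2}{\int_T|\psi|^2}.
\end{equation}

\begin{theorem}\label{mass}
There is an absolute constant $m_0>0$ with the following property. Let $T$ be a
triangle which is not equilateral, and let $T^*$ be an equilateral triangle
with the same area, or with the same perimeter. If $0\leq m\sqrt A\leq m_0$,
then $\lambda_m(T)>\lambda_m(T^*)$.
\end{theorem}

\begin{proof}
By \eqref{mu}, $\mu(T^*,m)$ decreases when $T^*$ is enlarged by a dilation. So
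it suffices to consider the area constraint, and by scaling we may take $A=1$.
Every triangle of unit area is congruent to $e^BT^*$ for some symmetric
trace-free matrix $B$. We write $\mu(B,m)$ for $\mu(e^BT^*,m)$.

For $B$ near $0$, the map \eqref{transplant} turns the two quadratic forms in
\eqref{mu} into forms on the fixed space $\cH(T^*)$, which depend analytically
on $(B,m)$. All the eigenvalues of $\cD_m^2$ have even multiplicity, and at
$(B,m)=(0,0)$ the lowest one is exactly double, by Proposition \ref{equi}. Near
this point $\mu$ is therefore the mean of an isolated group of two eigenvalues,
and so it is smooth \cite[Chapter VII]{Ka}.

Conjugating $B$ by the rotation of angle $2\pi/3$ does not change $\mu$, hence
$\nabla_B\mu(0,m)=0$. If $B$ has eigenvalues $\pm t$, the perimeter of $e^BT^*$
is $1+\frac34t^2+O(t^3)$ times that of $T^*$. By \eqref{stab}, the Hessian
$\nabla_B^2\mu(0,0)$ is then positive definite. Consequently there is
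$\epsilon>0$ such that $\mu(B,m)>\mu(0,m)$ whenever $0<|B|\leq\epsilon$ and
$0\leq m\leq\epsilon$.

For $|B|\geq\epsilon$ the isoperimetric ratio stays away from its minimum, and
\eqref{stab} gives $\mu(B,m)\geq\mu(B,0)\geq\Lambda_0^2+\eta$ for some
$\eta>0$. Since $\mu(0,m)\to\Lambda_0^2$ as $m\to0$, the proof is complete.
\end{proof}

\end{document}
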